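\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{Hamilton-generated graphs far below the Dirac threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is Hamilton-generated if its Hamilton cycles span its cycle space over $\mathbb F_2$. Hou and Yin (arXiv:2503.15950) proved that a Hamilton-connected graph of large odd order $n$ is Hamilton-generated when its minimum degree is at least $(n-1)/2$. We lower the degree to $(1/3+\eps)n$: in this range, a Hamilton-connected graph of large odd order is Hamilton-generated if and only if it has no edge cut of size three. If it has one, the Hamilton cycles span a subspace of codimension one, and the constant $1/3$ is optimal for this bound on the codimension. We also treat even $n$, answering a question of Hou and Yin, and determine the integer lattice generated by the Hamilton cycles. The main tool is a completion lemma that extracts the required linear relations from bounded modifications of one Hamilton path.
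\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices, and regard edge sets as vectors in $\mathbb F_2^E$. The \emph{cycle space} $\C(G)$ is the span of the cycles of $G$, and $\C_k(G)$ is the span of the cycles of length $k$. The graph is \emph{Hamilton-generated} if $\C_n(G)=\C(G)$, and \emph{Hamilton-connected} if any two vertices are the ends of a spanning path. When $n$ is even, a sum of Hamilton cycles has an even number of edges. So $\C_n(G)$ always lies in the space
\[
\C^*(G)=\begin{cases}\C(G)&\text{if $n$ is odd,}\\ \{F\in\C(G): |F|\text{ is even}\}&\text{if $n$ is even.}\end{cases}
\]

Degree conditions for generating $\C(G)$ by long cycles go back to a conjecture of Bondy and the work of Hartman~\cite{Ha} and Locke~\cite{Lo}. Heinig~\cite{He} showed that $\C_n(G)=\C^*(G)$ if $\delta(G)\ge(1/2+\eps)n$ and $n$ is large. For odd $n$, Christoph, Nenadov and Petrova~\cite{CNP} replaced $\eps n$ by a constant, and Hou and Yin then obtained the following result.

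\begin{thm}[Hou and Yin, \cite{HY}]\label{thm:HY}
If $n$ is odd and sufficiently large, then every Hamilton-connected graph $G$ on $n$ vertices with $\delta(G)\ge(n-1)/2$ is Hamilton-generated.
\end{thm}

They left the even case open.

\begin{prob}[\cite{HY}]\label{prob:even}
For large even $n$, does $\delta(G)>n/2$ imply $\C(G)=\C_n(G)+\C_{n-1}(G)$?
\end{prob}

Later work concerns random graphs~\cite{HK1,ZSC} and other criteria for Hamiltonicity. In particular, Hefetz and Krivelevich~\cite{HK2} proved that strengthened forms of the Chv\'atal--Erd\H os and McDiarmid--Yolov conditions make a graph of odd order Hamilton-generated. These conditions exclude large independent sets or large bipartite holes. To our knowledge, Theorem~\ref{thm:HY} is the best result in terms of the minimum degree.

Theorem~\ref{thm:HY} fails at minimum degree $(n-3)/2$, as Hou and Yin showed by joining two cliques with three disjoint edges. We prove that such a cut is the only obstruction down to minimum degree $(1/3+\eps)n$. Write $\partial U$ for the set of edges with exactly one end in $U$. If $|\partial U|=3$, we call $\partial U$ a \emph{$3$-edge-cut} with \emph{sides} $U$ and $V\setminus U$.

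\begin{thm}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that the following holds for every Hamilton-connected graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(1/3+\eps)n$. If no $3$-edge-cut of $G$ has a side of odd order, then $\C_n(G)=\C^*(G)$. Otherwise $\C_n(G)$ has codimension one in $\C^*(G)$.

In particular, for odd $n$, the graph $G$ is Hamilton-generated if and only if it is $4$-edge-connected.
\end{thm}

The proof also works over the integers. For $z\in\mathbb Z^E$ and $F\subseteq E$, let $z(F)=\sum_{e\in F}z(e)$.

\begin{thm}\label{thm:lattice}
Under the hypotheses of Theorem~\ref{thm:main}, a vector $z\in\mathbb Z^E$ is an integer combination of Hamilton cycles if and only if there is an integer $t$ such that $z(\partial\{v\})=2t$ for every vertex $v$ and $z(K)=2t$ for every $3$-edge-cut $K$.
\end{thm}

A related question, on integer sums of oriented Hamilton cycles in abelian Cayley graphs, was studied in~\cite{MMM}.

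With $\delta=\delta(G)$, we have
\begin{equation}\label{eq:cut}
|\partial U|\ge |U|(\delta-|U|+1)\ge\delta\qquad\text{whenever }1\le|U|\le\delta.
\end{equation}
Hence a large graph with $\delta\ge(n-1)/2$ has no $3$-edge-cut, and Theorem~\ref{thm:main} contains Theorem~\ref{thm:HY}. If $n$ is even and $\delta>n/2$, then $G$ is Hamilton-connected by Ore's theorem, and Dirac's theorem applied to $G-v$ gives a cycle of odd length $n-1$. This answers Problem~\ref{prob:even}.

\begin{cor}
If $n$ is even and sufficiently large and $\delta(G)>n/2$, then $\C(G)=\C_n(G)+\C_{n-1}(G)$.
\end{cor}

Two constructions limit further improvement. The first shows that $1/3$ is optimal for the conclusion that the codimension is at most one. The second shows that for $4$-edge-connected graphs the constant cannot be lowered below $1/4$. Let $n$ be large.

\medskip\noindent\textbf{Construction A.} Take disjoint cliques $X_0,X_1,X_2$ of total order $n$, where $|X_1|=|X_2|$ is odd and within $1$ of $n/3$. Join each of $X_1,X_2$ to $X_0$ by three edges, all six edges being disjoint. Call this graph $G_A$.

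\medskip\noindent\textbf{Construction B.} Take disjoint cliques $X_1,\dots,X_4$ of total order $n-6$, as equal as possible. For $1\le i<j\le4$, add a vertex $z_{ij}$ with neighborhood $X_i\cup X_j$. Call this graph $G_B$.

\medskip
We have $\delta(G_A)\ge n/3-3$ and $\delta(G_B)\ge(n-1)/4$, and $G_B$ is $4$-edge-connected.

\begin{prop}\label{prop:ex}
Both graphs are Hamilton-connected. The space $\C_n(G_A)$ has codimension at least two in $\C^*(G_A)$, and $\C_n(G_B)\ne\C^*(G_B)$.
\end{prop}

\begin{proof}
Let $u,v$ be distinct vertices of $G_A$, and let $i\in\{1,2\}$. Choose an edge of $\partial X_i$ avoiding $u$ and $v$. Choose a second edge of $\partial X_i$ unless $X_i$ contains exactly one of $u,v$. The chosen edges extend to a partition of $V$ into paths such that $u$ and $v$ are ends of different paths and all other ends lie in the clique $X_0$. These paths can be joined into a Hamilton $u$-$v$-path.

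Every Hamilton cycle of $G_A$ has $|X_i|-1$ edges inside $X_i$ for $i=1,2$, an even number. These two parity conditions are independent on $\C^*(G_A)$, since a triangle in $X_i$ together with a triangle in $X_0$ violates exactly one of them.

In $G_B$ we may relabel so that $u\in X_1\cup\{z_{13}\}$ and either $v\in X_1$ or $v\in X_4\cup\{z_{14},z_{24}\}$. Traverse the cliques in the order $1,2,3,4,1$ or $1,2,3,4$, respectively, and insert each unused $z_{ij}$ between two vertices of $X_i$. This gives a Hamilton $u$-$v$-path.

Given a Hamilton cycle of $G_B$, consider the pairs $ij$ for which the cycle passes between $X_i$ and $X_j$ through $z_{ij}$. They form a connected spanning subgraph of $K_4$ with even degrees, that is, a $4$-cycle. So the Hamilton cycle has an even number of edges $z_{ij}x$ with $i<j$ and $x\in X_i$. A $6$-cycle through $z_{12},z_{23},z_{13}$ has three such edges.
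\end{proof}

The proofs in~\cite{CNP,HK2,HY} set aside a small parity-switcher and find a Hamilton path in the rest of the graph. In our range the degrees do not supply that path. Indeed, Hamiltonicity is NP-complete at minimum degree $(1/2-\eps)n$~\cite{DHK}. We instead start from one Hamilton path with well-chosen ends and change only a bounded number of its edges.

\section{Tools and Lemmas}

For $X,Y\subseteq V$, let $e(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ with $xy\in E$. A \emph{linear forest} is a graph whose components are paths. An isolated vertex counts as two ends of the forest. We write $1/n\ll\beta$ to mean that $n$ is sufficiently large in terms of $\beta$.

\begin{defi}
A \emph{weighting} is a map $w$ from $E$ to an abelian group $\Gamma$; the weight of a subgraph is the sum of its edge weights. We call $w$ \emph{flat} if all Hamilton cycles have the same weight. We call it \emph{trivial} if there are $f:V\to\Gamma$ and $c\in\Gamma$ with $w(xy)=f(x)+f(y)+c$ for every edge $xy$.
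\end{defi}

A \emph{shift} of $w$ replaces each $w(xy)$ by $w(xy)-f(x)-f(y)$, for some $f:V\to\Gamma$. Shifts preserve flatness and triviality. Over $\mathbb F_2$, this dual viewpoint is the starting point of~\cite{CNP,HY}. Flat real weightings have been studied in connection with the traveling salesman problem~\cite{KP}. No constant below depends on $\Gamma$.

A \emph{signing} is a map $s:V\to\{1,-1\}$. Given $s$, put
\[
b=\sum_{v\in V}s(v)\qquad\text{and}\qquad q(xy)=\frac{s(x)+s(y)}2 .
\]
An edge is \emph{positive}, \emph{neutral} or \emph{negative} according as $q$ is $1$, $0$ or $-1$ on it. For $\theta\in\Gamma$ the weighting $q\theta$ is trivial: take $c=\theta$, $f=0$ on positive vertices and $f=-\theta$ on negative vertices. Every spanning linear forest $M$ satisfies
\begin{equation}\label{eq:ends}
\sum_{v\in V}(2-\deg_M v)\,s(v)=2\big(b-q(M)\big).
\end{equation}
We call $M$ \emph{balanced} if $q(M)=b$. By \eqref{eq:ends}, a Hamilton $u$-$v$-path $H$ has
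\begin{equation}\label{eq:path}
q(H)=b-\tfrac12\big(s(u)+s(v)\big).
\end{equation}

Triviality can be checked on small sets.

\begin{lem}\label{lem:local}
Let $G$ be connected with $\delta(G)\ge n/3$. If a weighting $w$ is trivial on $G[W]$ whenever $|W|\le21$, then $w$ is trivial.
\end{lem}

\begin{proof}
A shortest path of length $6$ would contain three vertices with disjoint closed neighborhoods, so $G$ has diameter at most $5$. Take a breadth-first tree with root $r$, shift $w$ to vanish on this tree, and let $s(v)=(-1)^{\operatorname{dist}(r,v)}$.

Given two edges, let $W$ be the vertex set of the tree paths from their ends to $r$. Then $|W|\le21$, so $w(xy)=f(x)+f(y)+c$ on $G[W]$ for some $f$ and $c$. As $w$ vanishes on the tree, $f$ equals $f(r)$ on the positive vertices of $W$ and $-f(r)-c$ on the negative ones. Thus $w=q\cdot(2f(r)+c)$ on $G[W]$. It follows that $w$ vanishes on all neutral edges of $G$, and that $q(e)w(e)$ has one value $\theta$ on all other edges. So $w=q\theta$.
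\end{proof}

Let $H=h_1\dots h_n$ be a Hamilton path. Write $h_i^+=h_{i+1}$, with $h_n^+=h_1$, and $X^+=\{x^+:x\in X\}$. Let $D_H$ be the digraph on $V$, with loops allowed, in which $x\to y$ if and only if $xy^+\in E$. The outdegrees in $D_H$ are the degrees in $G$. Walks in $D_H$ play a role similar to that of the shifted walks in~\cite{KKO}.

\begin{defi}
A set $A\subseteq V$ is \emph{$\beta$-linked} if for all $x,y\in A$, possibly equal, there is $\ell$ with $2\le\ell\le1/\beta$ such that $D_H$ has at least $\beta n^{\ell-1}$ walks of length $\ell$ from $x$ to $y$. A signing is \emph{$\beta$-admissible for $H$} if, for some $\beta$-linked set $A$, every positive vertex has at least $\beta n$ neighbors in $A^+$ and every negative vertex has at least $\beta n$ neighbors in $A$.
\end{defi}

Both properties persist when $\beta$ is decreased.

\begin{lem}\label{lem:linked}
For every $0<\rho\le1$ there is $\beta>0$ such that the following holds for large $n$. If $\delta(G)\ge n/3$ and $H$ is a Hamilton path, then there is a $\beta$-linked set $A$ with $|A|\ge n/6$ and $e(A,V\setminus A^+)\le\rho n^2$.
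\end{lem}

\begin{proof}
Let $\lambda=100/\rho$, and let $\out(X)=e(X,V\setminus X^+)$ be the number of arcs of $D_H$ leaving $X$. Among the sets with at least $n/4$ vertices, choose $S$ to minimize $n|S|+\lambda\out(S)$. Comparison with $V$ gives $\out(S)\le n^2/\lambda$. Summing outdegrees over $S$ then gives $|S|\ge n/3-4n/\lambda\ge n/4+1$. Comparison with a subset of $S$ gives the following.
\begin{equation}\label{eq:expand}
\text{If $X\subseteq S$ and $|X|\ge n/4$, at least $n|S\setminus X|/\lambda$ arcs go from $X$ to $S\setminus X$.}
\end{equation}
In particular, each vertex of $S$ has at least $n/\lambda$ in-neighbors in $S$.

Let $A$ consist of the vertices of $S$ with at least $n/4$ out-neighbors in $S$. Each vertex of $S\setminus A$ sends at least $n/12$ arcs out of $S$, so $|S\setminus A|\le12n/\lambda$. Hence $|A|\ge n/6$ and $\out(A)\le13n^2/\lambda\le\rho n^2$.

Fix $x\in A$ and let $X_1$ be its out-neighborhood in $S$. Obtain $X_{j+1}$ from $X_j$ by adding the vertices of $S$ with at least $n/(2\lambda)$ in-neighbors in $X_j$. By \eqref{eq:expand}, at least $|S\setminus X_j|/(2\lambda)$ vertices are added. So $|S\setminus X_J|\le n/(2\lambda)$ for some $J$ depending only on $\lambda$.

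Put $c_1=1$ and $c_{j+1}=c_j/(2\lambda j)$. By induction and the pigeonhole principle, each vertex of $X_j$ is reached from $x$ by at least $c_jn^{\ell-1}$ walks of length $\ell$, for some $1\le\ell\le j$. Every $y\in S$ has at least $n/(2\lambda)$ in-neighbors in $X_J$. It is therefore reached by at least $c_{J+1}n^{\ell-1}$ walks of length $\ell$, for some $2\le\ell\le J+1$. Take $\beta=\min\{c_{J+1},1/(J+1)\}$.
\end{proof}

We use the following classical theorem.

\begin{thm}[Erd\H os, \cite{Er}]\label{thm:erdos}
Let $1/n\ll c,1/\ell,1/t$. Let $J_1,\dots,J_\ell$ be disjoint subsets of an $n$-element set. Every subset of $J_1\times\dots\times J_\ell$ with at least $cn^\ell$ elements contains a product $V_1\times\dots\times V_\ell$ with $|V_i|=t$ for all $i$.
\end{thm}

The next lemma is our main tool. It completes balanced forests close to $H$ into Hamilton cycles, at a cost that depends additively on the ends of the forest.

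\begin{lem}[Completion Lemma]\label{lem:complete}
Let $1/n\ll\beta,1/K$. Let $H$ be a Hamilton path, $s$ a $\beta$-admissible signing for $H$, and $w$ a flat weighting. Let $W$ be a set of at most $K$ vertices containing both ends of $H$. Then, after a suitable shift of $w$, all balanced spanning linear forests $M$ of $G$ with $E(M)\triangle E(H)\subseteq E(G[W])$ have the same weight.
\end{lem}

\begin{proof}
\textbf{Step I.} We construct a cyclic sequence of complete bipartite graphs that does not depend on $M$.

Let $A$ witness admissibility, and write $W=\{z_1,\dots,z_k\}$. Put $X_j=\{x\in A:x^+\in N(z_j)\}$ if $z_j$ is positive, and $X_j=A\cap N(z_j)$ otherwise. Then $|X_j|\ge\beta n$. For a tuple in $X_1\times\dots\times X_k$, linkedness provides a length for each cyclically consecutive pair. One vector of lengths serves at least $\beta^{2k}n^k$ tuples; let $\ell$ be its sum, so that $4\le\ell\le K/\beta$. We obtain at least $\beta^{3K}n^\ell$ closed walks $(y_1,\dots,y_\ell)$ in $D_H$ with $y_{p_j}\in X_j$ for all $j$. Here the positions $p_j$ are fixed and cyclically at least two apart.

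Split $H$ into $m$ intervals of at most $2n/m$ vertices, where $1/n\ll1/m\ll\beta,1/K$. Discard a walk if two of its terms lie in one interval, if a term lies in an interval meeting $W$, or if a term is the last vertex of an interval. This discards at most $2(\ell^2+\ell K)n^\ell/m+\ell mn^{\ell-1}$ walks, which is less than half of them. At least an $m^{-\ell}$ fraction of the rest follow the same sequence of intervals.

By Theorem~\ref{thm:erdos}, these walks contain a product $V_1\times\dots\times V_\ell$ with $|V_i|=8K+12$. Keep alternate vertices of each $V_i$ along $H$, so that $|V_i|=4K+6$ and $V_i\cap V_i^+=\emptyset$. The sets $V_i\cup V_i^+$ lie in distinct intervals avoiding $W$.

With indices modulo $\ell$, start from $L_i=V_i$ and $R_i=V_{i+1}^+$. Add each positive $z_j$ to $L_{p_j-1}$ and each negative $z_j$ to $R_{p_j}$. At most one vertex is added to each pair $(L_i,R_i)$. Thus these $2\ell$ sets are disjoint, and $L_i$ is completely joined to $R_i$ in $G$. We call $(L_i,R_i)$ the $i$th \emph{junction}.

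Consider the edges $xx^+$ with $x\in V_i$, in their order on $H$. Call the first four \emph{fixed} and the other $4K+2$ \emph{spare}. Between the fixed edges lie three subpaths $S_i^1,S_i^2,S_i^3$ of $H$, each running from $R_{i-1}$ to $L_i$. Join $S_1^1,\dots,S_\ell^1$ into a cycle $O$ by edges $a_ia_i'$ with $a_i\in L_i$ and $a_i'\in R_i$. Let $e_0$ be the edge of the first junction that joins $S_1^2$ to $S_2^2$.

\medskip\noindent\textbf{Step II.} Given $M$ as in the statement, we construct a cycle $T$ with vertex set $V\setminus V(O)$.

Put $\eta_i=(2-\deg_Mz)s(z)$ if the $i$th junction contains $z\in W$, and $\eta_i=0$ if it contains no vertex of $W$. Vertices outside $W$ have degree two in $M$, so $\sum_i\eta_i=0$ by \eqref{eq:ends}. The numbers
\begin{equation}\label{eq:ki}
k_i=2K+1+\sum_{j<i}\eta_j\qquad(1\le i\le\ell)
\end{equation}
therefore satisfy $k_{i+1}=k_i+\eta_i$ cyclically, and $1\le k_i\le4K+1$.

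For every $i$, delete from $M$ the fixed edges and any $k_i$ of the spare edges at $V_i$. Remove $V(O)$ and add $e_0$. The result is a linear forest $M'$, all of whose ends lie in junctions. The number of ends in $L_i$ minus the number in $R_i$ is $k_i-k_{i+1}+\eta_i=0$. So we can pair the ends in $L_i$ with those in $R_i$ by junction edges, obtaining a $2$-regular multigraph $T$. Choose the pairings so that $T$ has as few cycles as possible.

Suppose that pairing edges $xy$ and $x'y'$ with $x,x'\in L_i$ lie on different cycles. Replacing them by $xy'$ and $x'y$ merges the cycles, which is impossible. Hence the pairing edges of each junction lie on one cycle. The path $S_i^3$ shows that this cycle is the same for junctions $i-1$ and $i$. Every cycle of $T$ contains a pairing edge, since $M'$ is a forest. So $T$ is a single cycle.

\medskip\noindent\textbf{Step III.} We compute the weight of $T$.

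Let $w_0$ be the weight of a Hamilton cycle. Let $xy$ be $e_0$ or a pairing edge, with $x\in L_i$ and $y\in R_i$. Replacing $xy$ and $a_ia_i'$ by $xa_i'$ and $a_iy$ turns $T\cup O$ into a Hamilton cycle. Hence
\[
w(xy)+w(a_ia_i')-w(xa_i')-w(a_iy)=w(T)+w(O)-w_0.
\]
Taking $xy=e_0$ shows that the right side is a constant $\theta$, independent of $M$ and of the choices in Step II. In particular, $w(T)$ is constant. Define
\[
g(x)=w(xa_i')-w(a_ia_i')+\theta\quad(x\in L_i),\qquad g(y)=w(a_iy)\quad(y\in R_i).
\]
Then each pairing edge $xy$ has weight $g(x)+g(y)$. For a spare edge, put $\kappa(xx^+)=g(x)+g(x^+)-w(xx^+)$. Up to an additive constant, $w(T)$ equals
\begin{equation}\label{eq:weight}
w(M)+\sum_{z\in W}(2-\deg_Mz)\,g(z)+\sum_{e\text{ a deleted spare edge}}\kappa(e),
\end{equation}
so this expression is constant too.

We may assume that at least one forest $M$ as in the statement exists. Since $0<k_i<4K+2$ and the deleted spare edges were arbitrary, $\kappa$ takes a single value $\kappa_i$ on the spare edges at $V_i$. The last sum in \eqref{eq:weight} is thus $\sum_ik_i\kappa_i$. By \eqref{eq:ki}, each $k_i$ is a fixed affine function of the degrees $\deg_Mz$, with integer coefficients. So there is $f:W\to\Gamma$ such that $w(M)-\sum_{z\in W}(\deg_Mz)f(z)$ does not depend on $M$. Extend $f$ by zero and shift by $f$.
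\end{proof}

We now show that one surplus positive edge gives enough balanced forests to determine $w$.

\begin{lem}\label{lem:surplus}
Let $1/n\ll\beta$ and $\delta(G)\ge n/3$. Let $H$ be a Hamilton path, and let $s$ be a signing such that $s$ or $-s$ is $\beta$-admissible for $H$. Suppose that one of the following holds for $s$.
\begin{itemize}
\item[(i)] Deleting at most two edges of $H$ leaves a forest $M_0$ that has $q(M_0)=b+1$ and at least two positive edges.
\item[(ii)] We have $b=0$, the path $H$ has exactly one positive edge and no negative edge, and $G$ has a negative edge.
\end{itemize}
Then every flat weighting $w$ is trivial.
\end{lem}

\begin{proof}
The signings $s$ and $-s$ have the same balanced forests, so Lemma~\ref{lem:complete} is available; we use it with $K=100$. By Lemma~\ref{lem:local}, it suffices to prove that $w$ is trivial on $G[W_0]$ for a given set $W_0$ of at most $21$ vertices.

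(i) Let $p_1,p_2$ be distinct positive edges of $M_0$. Let $W$ consist of $W_0$, its neighbors on $H$, the ends of $H$, and the ends of $p_1,p_2$ and of the deleted edges. Shift $w$ as in Lemma~\ref{lem:complete}, and put $c=w(p_1)$. The forest $M_0-p_1$ is balanced, so the common weight in that lemma is $w(M_0)-c$.

Let $e$ be an edge of $M_0[W]$. According as $e$ is positive, neutral or negative, the forest
\[
M_0-e,\qquad M_0-p_1-e\qquad\text{or}\qquad M_0-p_1-p_2-e
\]
is balanced. Taking these cases in order gives $w(e)=q(e)c$.

Now let $e=xy$ be an edge of $G[W_0]$ outside $M_0$. We delete at most one edge $r_x$ at $x$ and at most one edge $r_y$ at $y$, so that $x$ and $y$ become ends of different paths. To do so, take $r_x$ on the $x$-$y$-path of $M_0$ if there is such a path, and then delete an edge at each of $x,y$ that still has degree two. Adding $e$ gives a linear forest $M_1$.

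Set $q(r_x)=0$ if no edge is deleted at $x$. In all cases $q(r_x)=(s(x)+\tau_x)/2$ for some $\tau_x\in\{1,-1\}$, and $r_x$ can be positive only if $\tau_x=1$. Define $\tau_y$ likewise. If exactly $j$ of $\tau_x,\tau_y$ equal $-1$, then
\[
q(M_1)=b+1-\tfrac12(\tau_x+\tau_y)=b+j,
\]
and at least $j$ of $p_1,p_2$ remain in $M_1$. Deleting $j$ of them gives a balanced forest $M_0+e-R$, where $R\subseteq E(M_0[W])$ and $q(R)=q(e)+1$. Its weight is $w(M_0)+w(e)-(q(e)+1)c$, so again $w(e)=q(e)c$. Thus $w=qc$ on $G[W_0]$.

(ii) Enlarge $W_0$ by the ends of the positive edge of $H$ and of one negative edge of $G$. Apply Lemma~\ref{lem:complete} to the set $W$ consisting of $W_0$, its neighbors on $H$, and the ends of $H$. Let $M$ be obtained from $H$ by deleting all edges meeting $W_0$. All its edges are neutral, so $M$ is balanced.

For a neutral edge $e$ of $G[W_0]$, the forest $M+e$ is balanced, so $w(e)=0$. A positive edge $e$ and a negative edge $e'$ of $G[W_0]$ are disjoint, and $M+e+e'$ is balanced, so $w(e)+w(e')=0$. Edges of both kinds occur in $G[W_0]$. Hence $w=qc$ on $G[W_0]$ for some $c$.
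\end{proof}

Our last lemma handles graphs with a sparse cut. Its proof uses the closure argument of Bondy and Chv\'atal~\cite{BC} and the parity-switcher of~\cite{CNP}, with alternating sums in place of parities. Write $\mathbf 1_U$ for the indicator of the edges with both ends in $U$.

\begin{lem}\label{lem:sparse}
Let $1/n\ll\eps<1/10$, and let $G$ be $3$-connected with $\delta(G)\ge(1/3+\eps)n$. Suppose that $V$ has a partition into two parts of order at least $n/4$ with at most $\eps^2n^2/800$ edges between them. Then every flat weighting $w$ is trivial, or is the sum of a trivial weighting and $\theta\mathbf 1_U$, where $\theta\in\Gamma$ and $|\partial U|=3$.
\end{lem}

\begin{proof}
Call a vertex \emph{typical} if it has at most $\eps n/4$ neighbors in the other part. At most $\eps n/100$ vertices are not typical. Place each of them in a part that originally contained at least half of its neighbors. Let $U_1,U_2$ be the new parts and $G_i=G[U_i]$. In $G_i$, typical vertices have degree at least $(1/3+\eps/2)n$, and all vertices have degree at least $n/6$. Thus $n/3\le|U_i|\le2n/3$, and two typical vertices have degree sum at least $|U_i|+\eps n$ in $G_i$.

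In particular, two typical vertices of $G_i$ have at least $\eps n$ common neighbors. Passing through typical neighbors, we can join any two vertices of $G_i$ by a path of length four that avoids any $100$ other prescribed vertices.

\begin{claim}\label{cl:closure}
Let $X\subseteq U_i$ with $|X|\le1$. Let $F$ be a linear forest on $U_i\setminus X$ with at most $100$ edges, which need not be edges of $G$. Then $(G_i-X)+F$ has a Hamilton cycle containing $F$.
\end{claim}

\begin{proof}
Otherwise take an edge-maximal supergraph with no such cycle, on the same $m$ vertices. Any nonadjacent $x,y$ in it are the ends of a Hamilton path $x=v_1,\dots,v_m=y$ containing $F$. At least $\deg x+\deg y-(m-1)$ indices $j$ satisfy $v_{j+1}\in N(x)$ and $v_j\in N(y)$. For each of them $v_jv_{j+1}$ lies in $F$, or we would obtain the required cycle. Hence $\deg x+\deg y<m+100$.

It follows that the typical vertices form a clique. They then have degree at least $m-\eps n/100-1$, so they are adjacent to all other vertices. Now every vertex has at least this degree, and the supergraph is complete, a contradiction.
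\end{proof}

By including a pair $xy$ in $F$, we also obtain Hamilton $x$-$y$-paths through the rest of $F$. By $3$-connectivity and K\H onig's theorem, there are three disjoint edges $a_jb_j$ $(j=1,2,3)$ with $a_j\in U_1$ and $b_j\in U_2$. For $j\ne k$, the graph $G_2$ has a Hamilton $b_j$-$b_k$-path. Therefore all Hamilton $a_j$-$a_k$-paths of $G_1$ have the same weight.

\begin{claim}\label{cl:sides}
After a shift, $w$ has a constant value $c_i$ on $E(G_i)$ for $i=1,2$.
\end{claim}

\begin{proof}
By symmetry it suffices to treat $G_1$, shifting only at its vertices. Let $G'=G_1-\{a_1,a_2\}$, and let $v_1\dots v_{2k}$ be an even cycle of $G'$ with $k\le6$. For $2\le i\le k$, join $v_i$ to $v_{2k+2-i}$ by a path of length four in $G'$, always using new inner vertices. Either perfect matching of the cycle combines with these paths into a $v_1$-$v_{k+1}$-path, and the two paths have the same vertex set. By Claim~\ref{cl:closure}, one of them extends to a Hamilton $a_1$-$a_2$-path of $G_1$, in which it may be replaced by the other. So the alternating sum of $w$ around the cycle is zero.

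For distinct $x,y\in V(G')$, let $p(x,y)=w(e_1)-w(e_2)+w(e_3)-w(e_4)$, where $e_1e_2e_3e_4$ is a path from $x$ to $y$ in $G'$. Any two such paths are internally disjoint from a third, so the relation for $8$-cycles shows that $p$ is well defined. We have $p(y,x)=-p(x,y)$, and $12$-cycles give $p(x,y)+p(y,z)+p(z,x)=0$. Hence $p(x,y)=f(x)-f(y)$ for some $f$.

Given disjoint edges $xy$ and $x'y'$ of $G'$, form a $10$-cycle using paths of length four from $y$ to $y'$ and from $x'$ to $x$. Its alternating sum gives
\[
w(xy)-f(x)-f(y)=w(x'y')-f(x')-f(y').
\]
Any two edges of $G'$ are disjoint from a third. So after a shift, $w$ equals a constant $c_1$ on $G'$.

Let $x,x'$ be neighbors of $a_1$ in $G'$, and let $y\notin\{x,x'\}$ be a neighbor of $a_2$ in $G'$. Compare Hamilton $a_1$-$a_2$-paths of $G_1$ that end with $ya_2$ and start with $a_1x$ and $a_1x'$, respectively. This gives $w(a_1x)=w(a_1x')$, and a shift at $a_1$ makes this value $c_1$. Do the same at $a_2$. Finally, if $a_1a_2\in E$, compare a Hamilton $a_1$-$a_3$-path starting with $a_1a_2$ and one starting with another edge. This gives $w(a_1a_2)=c_1$.
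\end{proof}

By Claim~\ref{cl:closure}, any two disjoint edges $e,e'\in\partial U_1$ lie on a Hamilton cycle of weight
\[
w(e)+w(e')+(|U_1|-1)c_1+(|U_2|-1)c_2 .
\]
So the three edges $a_jb_j$ have a common weight $c_0$. Every edge of $\partial U_1$ is disjoint from one of them and also has weight $c_0$. Shift by the function equal to $c_0-c_2$ on $U_1$ and to $0$ on $U_2$. Then $w$ becomes $c_2+\theta\mathbf 1_{U_1}$ with $\theta=c_1+c_2-2c_0$. This proves the lemma if $|\partial U_1|=3$.

Suppose that $\partial U_1$ has a fourth edge $e$. We find a Hamilton cycle that meets $\partial U_1$ exactly in $e$ and the edges $a_jb_j$. Up to symmetry there are three possibilities, in which $a_4\in U_1$ and $b_4\in U_2$ denote new vertices.
\begin{itemize}
\item If $e=a_4b_4$, Claim~\ref{cl:closure} with $F=\{a_1a_2,a_3a_4\}$ partitions $U_1$ into two paths of $G_1$ with ends $a_1,\dots,a_4$.
\item If $e=a_3b_4$, take a Hamilton $a_1$-$a_2$-path of $G_1-a_3$.
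\item If $e=a_2b_3$, take a Hamilton $a_1$-$a_3$-path of $G_1-a_2$.
\end{itemize}
Add the four cut edges. In the first two cases we obtain two disjoint paths with ends $b_1,\dots,b_4$. Represent them by two edges on $U_2$ and apply Claim~\ref{cl:closure} to $G_2$. In the third case we obtain one $b_1$-$b_2$-path, which we close by a Hamilton path of $G_2-b_3$.

The resulting cycle has $|U_1|-2$ edges in $G_1$, whereas the earlier cycles have $|U_1|-1$. Flatness gives $\theta=0$, so $w$ is trivial.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lattice}}

Both theorems follow from a description of the flat weightings.

\begin{thm}\label{thm:weights}
Let $1/n\ll\eps$, and let $G$ be Hamilton-connected with $\delta(G)\ge(1/3+\eps)n$. Then every flat weighting is trivial, or is the sum of a trivial weighting and $\theta\mathbf 1_U$, where $\theta\in\Gamma$ and $|\partial U|=3$.
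\end{thm}

As in the classification of Dirac graphs in~\cite{KLS,HY}, the difficult graphs have a sparse cut or a large nearly independent set. Here that set depends on a Hamilton path, whose ends we must choose in advance.

\begin{proof}
We may assume $\eps<1/10$. Suppose that there is a sequence of counterexamples $(G,w)$ with $n\to\infty$. Asymptotic notation refers to this sequence. We pass to subsequences freely, so each quantity that we compare with $n$ may be assumed to be either $o(n)$ or $\Omega(n)$.

Put $d=(1/3+\eps)n$. A Hamilton-connected graph on at least four vertices is $3$-connected, so $G$ has no partition as in Lemma~\ref{lem:sparse}. Summing degrees over $X$ gives
\begin{equation}\label{eq:nbhd}
|X|=\Omega(n)\ \text{ and }\ e(X,V\setminus X')=o(n^2)\quad\Longrightarrow\quad |X'|\ge d-o(n).
\end{equation}

\begin{claim}\label{cl:barrier}
Choose a Hamilton path $H$ in each $G$. Then there are sets $P,Q,I,Y\subseteq V$ and $\gamma=o(1)$ with the following properties.
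\begin{itemize}
\item[(a)] $V=P\cup Q$. Every signing whose positive vertices lie in $P$ and whose negative vertices lie in $Q$ is $\beta$-admissible for $H$, with a $\beta$ for which Lemma~\ref{lem:surplus} applies.
\item[(b)] $I\cap Y=\emptyset$, $|I|=|Y|\ge d-o(n)$, $e(I,V\setminus Y)=o(n^2)$ and $|Q\setminus Y|=o(n)$.
\item[(c)] Every vertex with at least $\gamma n$ neighbors in $Y$ lies in $P$, and every vertex with at least $\gamma n$ neighbors in $I$ lies in $Q$.
\end{itemize}
\end{claim}

\begin{proof}
For fixed $\rho$, take $\beta\le\sqrt\rho$ from Lemma~\ref{lem:linked}. That lemma and Lemma~\ref{lem:surplus} then apply for all large $n$. We let $\rho$ tend to zero slowly enough that both still apply. Let $A$ be the linked set obtained, and put $B=A^+$ and $\gamma=\sqrt\rho$. Define
\[
P=\{v:|N(v)\cap B|\ge\gamma n\},\qquad Q=\{v:|N(v)\cap A|\ge\gamma n\}.
\]
The second assertion of (a) is immediate. From these definitions and $e(A,V\setminus B)\le\rho n^2$, we get
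\begin{equation}\label{eq:PQ}
|A\setminus P|=o(n),\qquad |Q\setminus B|=o(n),\qquad e(A,V\setminus Q)=o(n^2).
\end{equation}

Note that $|A\setminus B|=|B\setminus A|$. If this number is $o(n)$, then $e(A,V\setminus A)=o(n^2)$. In that case $|A|=n-o(n)$, since otherwise \eqref{eq:nbhd}, applied to $A$ and its complement, gives a partition as in Lemma~\ref{lem:sparse}. If the number is $\Omega(n)$, observe that $A\setminus B$ sends $o(n^2)$ edges to $V\setminus B$ and $o(n^2)$ edges to $A$. Then \eqref{eq:nbhd} gives $|B\setminus A|\ge d-o(n)$. In either case $|A\cup B|\ge2d-o(n)$. So every vertex has at least $3\eps n-o(n)$ neighbors in $A\cup B$, and $V=P\cup Q$.

Let $h(X)=|\{x\in X:x^+\in X\}|$. Inclusion--exclusion gives
\[
h(P)\ge h(V\setminus Q)=n-2|Q|+h(Q)\qquad\text{and}\qquad h(P)\ge2|P|-n.
\]
By \eqref{eq:PQ} we have $|P|\ge|Q|-o(n)$. Adding the two bounds yields $2h(P)\ge h(Q)-o(n)$.

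Suppose that $h(Q)=\Omega(n)$. Then $H$ has four disjoint edges, two inside $P$ and two inside $Q$. Choose a signing as in (a) that makes the first two positive and the other two negative. By \eqref{eq:path}, $q(H)\in\{b-1,b,b+1\}$. Deleting at most two negative edges gives a forest as in Lemma~\ref{lem:surplus}(i), so $w$ is trivial, a contradiction. Hence $h(Q)=o(n)$.

Let $I=\{x\in A\setminus Q:x^+\in Q\}$ and $Y=I^+$. These sets are disjoint and of equal size. Since $I\subseteq A$ and $Y\subseteq B$, property (c) holds. Moreover, $|Q\setminus Y|\le|Q\setminus B|+h(Q)=o(n)$. Thus $e(A,V\setminus Y)=o(n^2)$ by \eqref{eq:PQ}, and $|Y|\ge d-o(n)$ by \eqref{eq:nbhd}. This proves (b).
\end{proof}

Call a sequence of graphs \emph{nearly bipartite} if their vertex sets can be split into two parts of order $n/2+o(n)$, each spanning $o(n^2)$ edges.

\begin{case}
Some subsequence is nearly bipartite.
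\end{case}

Pass to that subsequence. Simultaneously move the $o(n)$ vertices that have most of their neighbors in their own part. We obtain a partition $V_1\cup V_2$ of the same kind, in which each vertex has at least $n/6$ neighbors in the other part. Assume $|V_1|\ge|V_2|$, and let $s$ be positive on $V_1$ and negative on $V_2$. Then $b\ge0$. Choose a Hamilton path $H$ with both ends in $V_2$, and apply Claim~\ref{cl:barrier}.

If $|I\cap V_i|=\Omega(n)$, then $|Y\cap V_{3-i}|\ge d-o(n)$ by \eqref{eq:nbhd}. As $|Y|\le n/2$, this happens for only one $i$, and for that $i$ we have $|I\setminus V_i|=o(n)$. All but $o(n^2)$ edges at $V_{3-i}\setminus Y$ go to $V_i\setminus I$, a set of at most $n/2-d+o(n)<n/6$ vertices. Hence $|V_{3-i}\setminus Y|=o(n)$ by \eqref{eq:nbhd}. Since $|I|=|Y|$, also $|V_i\setminus I|=o(n)$. By (c), $V_i\subseteq P$ and $V_{3-i}\subseteq Q$. So $s$ or $-s$ is admissible.

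By \eqref{eq:path}, $q(H)=b+1\ge1$. If $H$ has at least two positive edges, Lemma~\ref{lem:surplus}(i) applies. Otherwise $b=0$, and $H$ has one positive edge and no negative edge. A Hamilton path with both ends in $V_1$ then has $q=-1$, so $G$ has a negative edge and Lemma~\ref{lem:surplus}(ii) applies. In both situations $w$ is trivial, a contradiction.

\begin{case}
No subsequence is nearly bipartite.
\end{case}

Apply Claim~\ref{cl:barrier} to an arbitrary Hamilton path, and call the sets in (b) $I_0$ and $Y_0$. Since $e(I_0,Y_0)\ge(d-o(n))|Y_0|$, there are distinct $u,v\in Y_0$ with at least $d-o(n)$ neighbors in $I_0$ each. Let $H$ be a Hamilton $u$-$v$-path, and let $P,Q,I,Y$ be given by Claim~\ref{cl:barrier} for $H$.

\begin{claim}
Both $u$ and $v$ lie in $Q$.
\end{claim}

\begin{proof}
Suppose first that $|I\cap I_0|=o(n)$. All but $o(n^2)$ edges at $I_0\setminus Y$ go to $Y_0\setminus I$. So $|I_0\setminus Y|=\Omega(n)$ would imply $|Y_0\setminus I|\ge d-o(n)$, and then $I_0\cup I\cup(Y_0\setminus I)$ would have at least $3d-o(n)>n$ vertices. Hence $|I_0\setminus Y|=o(n)$, and symmetrically $|I\setminus Y_0|=o(n)$.

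As $|I|=|Y|$ and $|I_0|=|Y_0|$, both $I_0\triangle Y$ and $I\triangle Y_0$ have size $o(n)$. Therefore $e(Y,V\setminus I)=o(n^2)$, in addition to $e(I,V\setminus Y)=o(n^2)$. The set $Z=V\setminus(I\cup Y)$ now satisfies $e(Z,V\setminus Z)=o(n^2)$ and $|Z|<n/3$. By \eqref{eq:nbhd}, $|Z|=o(n)$. The partition into $I\cup Z$ and $Y$ makes the sequence nearly bipartite, a contradiction.

Thus $|I\cap I_0|=\Omega(n)$, and \eqref{eq:nbhd} gives $|Y\cap Y_0|\ge d-o(n)$. The sets $N(u)\cap I_0$ and $I$ avoid $Y\cap Y_0$, and each has at least $d-o(n)$ vertices. So they share at least $3d-n-o(n)\ge\eps n$ vertices. By (c), $u\in Q$. The same argument applies to $v$.
\end{proof}

Let $s$ be negative on $S=(V\setminus P)\cup\{u,v\}$ and positive elsewhere. Since $S\subseteq Q$, this signing is admissible, and $q(H)=b+1$ by \eqref{eq:path}. If $b\ge1$, then $H$ has at least two positive edges, and Lemma~\ref{lem:surplus}(i) makes $w$ trivial. So $b\le0$, that is, $|S|\ge n/2$.

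On the other hand, (b) gives $|S\setminus Y|=o(n)$ and $|Y|\le n/2$. Hence $|S\triangle Y|=o(n)$ and $|I|=|Y|=n/2-o(n)$. By (c), every vertex of $S\setminus\{u,v\}$ has fewer than $\gamma n$ neighbors in $Y$, so $e(Y,Y)=o(n^2)$. Also $e(I,I)=o(n^2)$ by (b). The sequence is again nearly bipartite, and this contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first note that $G$ has at most one $3$-edge-cut. Two different ones would divide $V$ into at least three nonempty sets, each left by at most six edges. By \eqref{eq:cut}, each of these sets would have more than $n/3$ vertices.

Take $\Gamma=\mathbb F_2$. The orthogonal complement of $\C_n(G)$ consists of the flat weightings that give Hamilton cycles weight zero. The weightings $f(x)+f(y)$ are the edge cuts, and they form the orthogonal complement of $\C(G)$. The constant weighting $\mathbf 1$ gives Hamilton cycles weight $n$. So if there is no $3$-edge-cut, Theorem~\ref{thm:weights} gives $\C_n(G)=\C^*(G)$.

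Otherwise let $U$ be a side of the $3$-edge-cut, of odd order if possible. Every Hamilton cycle has $|U|-1$ edges inside $U$. The weightings $\mathbf 1_U$ and $\mathbf 1_{V\setminus U}$ differ by a trivial weighting. By Theorem~\ref{thm:weights}, the flat weightings are therefore spanned by the cuts, $\mathbf 1$ and $\mathbf 1_U$.

If both sides have even order, then $\mathbf 1$ vanishes on Hamilton cycles and $\mathbf 1_U$ does not. So again $\C_n(G)=\C^*(G)$. If $|U|$ is odd, we obtain
\[
\C_n(G)=\{F\in\C^*(G): |F\cap E(G[U])|\text{ is even}\}.
\]
Each side has fewer than $2n/3$ vertices and induces a graph of minimum degree greater than $n/3$, so it contains a triangle. The union of one triangle from each side lies in $\C^*(G)\setminus\C_n(G)$. The codimension is thus exactly one. The last assertion of the theorem follows because $G$ is $3$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
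A Hamilton cycle satisfies the stated conditions with $t=1$, so they are necessary. Conversely, let $\Lambda\subseteq\mathbb Z^E$ be generated by the Hamilton cycles, and let $\Gamma=\mathbb Z^E/\Lambda$. The map $w$ sending each edge to its class in $\Gamma$ is flat.

Let $z$ satisfy the conditions, and put $z'=z-tC$ for some Hamilton cycle $C$. Then $z'(\partial\{v\})=0$ for all $v$, and summing over $v$ gives $z'(E)=0$. If $|\partial U|=3$, summing over $v\in U$ gives $2z'(E(G[U]))=-z'(\partial U)=0$. By Theorem~\ref{thm:weights}, these equations imply $\sum_ez'(e)w(e)=0$. Hence $z'\in\Lambda$, and so $z\in\Lambda$.
\end{proof}

\section{Concluding remarks}

We have determined the span of the Hamilton cycles, over $\mathbb F_2$ and over $\mathbb Z$, in large Hamilton-connected graphs of minimum degree at least $(1/3+\eps)n$. Construction A shows that the codimension can exceed one just below $n/3$. Its obstructions, however, are still $3$-edge-cuts, and we have not shown that $1/3$ is optimal for graphs without such cuts. Theorem~\ref{thm:main} and Construction B place the best constant for these graphs between $1/4$ and $1/3$.

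\begin{prob}
Let $\eps>0$ and let $n$ be odd and large. Is every $4$-edge-connected, Hamilton-connected graph on $n$ vertices with minimum degree at least $(1/4+\eps)n$ Hamilton-generated?
\end{prob}

Lemma~\ref{lem:complete} has no minimum degree hypothesis and may be useful here. One obstacle is that below $n/3$ a vertex may have no neighbor in $A\cup A^+$, so that Lemma~\ref{lem:linked} need not yield an admissible signing.

\end{document}
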